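\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\acl}{\mathrm{acl}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\Mod}{\mathrm{Mod}_{\omega}}
\newcommand{\Lat}{\mathrm{Lat}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{claim}{Claim}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title[A complete invariant for star reductions]{A complete invariant for star reductions and orbit equivalence of oligomorphic shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 03E15, 37A20; Secondary 20B27, 54H05}

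\keywords{Polish group, $*$-reduction, orbit equivalence, Bernoulli shift, oligomorphic group, full group}

\begin{abstract}
To every transitive oligomorphic permutation group we associate a sequence of finite sets with restriction maps, its ordered age. We show that the ordered age is a complete invariant for $*$-reducibility between the associated classes of labeled countable structures. We show that it also classifies the measure preserving Bernoulli shifts of these groups up to orbit equivalence, and their orbit full groups up to isomorphism. Both results rest on a rigidity theorem for all locally finite permutation groups: a $*$-reduction or an orbit equivalence acts on each finite algebraically closed set separately. We conclude that the Borel bireducibility class of $=^+$ contains continuum many pairwise $*$-incomparable relations of infinite dimension, and that the shifts of the random graph and the random tournament are orbit equivalent, while those of $S_\infty$ and $\mathrm{Aut}(\mathbb{Q},<)$ are not.
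\end{abstract}

\maketitle

\section{Introduction}

A classification problem which is presented by a Polish group action often comes with two notions of smallness. A set of objects may be meager and, if the action preserves a probability measure, it may be null. Requiring that reductions respect one of these notions leads to two parallel ways of comparing classification problems.

\begin{definition}
Let $E$ and $F$ be equivalence relations on Polish spaces $X$ and $Y$. A map $f$ is a {\bf reduction} if $xEx'\iff f(x)Ff(x')$ on its domain. It is {\bf category preserving} if preimages of meager sets are meager. A {\bf $*$-reduction} is a Baire measurable, category preserving reduction $X\to Y$. If $X$ and $Y$ carry probability measures, an {\bf orbit equivalence} is a measure preserving Borel bijection between conull sets which is a reduction.
\end{definition}

For countable groups the two theories are very different. On the side of category, all generically ergodic actions on perfect Polish spaces are generically orbit equivalent \cite{SWW}. On the side of measure, such a collapse occurs for amenable groups \cite{OW}, but in general there are numerical invariants such as cost \cite{Gab}, and the orbits of a Bernoulli shift may even remember the group \cite{Popa}.

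Much less is known for groups which are not locally compact. Kruckman and Panagiotopoulos \cite{KP} introduced $*$-reductions and, building on \cite{LP}, attached to each action a dimension in $\{0,1,\dots,\infty\}$ which obstructs them. They used it to show that the labeled versions of the Baldwin--Koerwien--Laskowski classes \cite{BKL} are pairwise $*$-incomparable. Panagiotopoulos and Shani \cite{PS} later separated these classes under Borel reducibility as well. Dimension, however, takes only countably many values, and it is already infinite for labeled sets and for labeled graphs. It also gives no method for constructing $*$-reductions. On the side of measure, Carderi and Le Ma\^itre \cite{CLM} associated a full group to every measure preserving action of a Polish group. The goal of this paper is to replace obstructions by a complete invariant, in both theories at once, for the automorphism groups of all transitive $\omega$-categorical structures.

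We now describe the setting. By a {\bf permutation group} we mean a closed subgroup $G$ of $\mathrm{Sym}(M)$ without finite orbits, where $M$ is countably infinite. Let $I=2^\omega$, with the lexicographic order and the uniform measure. The {\bf Bernoulli shift} of $G$ is the space $X_G$ of all injections $x\colon M\to I$, with the action $(gx)(a)=x(g^{-1}a)$ and the product measure $\mu$. Its {\bf orbit full group} consists of all $T\in\mathrm{Aut}(X_G,\mu)$ with $T(x)\in Gx$ almost everywhere.

Let $\mathcal{K}$ be a class of structures in a countable language whose members with domain $\omega$ form an invariant $G_\delta$ set $\Mod(\mathcal{K})$. As in \cite{KP}, the space $\Mod(\widehat{\mathcal{K}})$ of {\bf labeled} $\mathcal{K}$-structures consists of the pairs $(M',x)$, where $M'\in\Mod(\mathcal{K})$ and $x\colon\omega\to I$ is injective. We always consider it with the isomorphism relation. For the class of all sets this relation is $=^+$. We say that $\mathcal{K}$ is a {\bf class for $G$} if the copies of some structure $M$ with $\mathrm{Aut}(M)=G$ are comeager in $\Mod(\mathcal{K})$. Every permutation group has such a class, namely the copies of the structure which has a relation for each orbit of tuples.

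For finite $A\subseteq M$, let $G_A$ be the pointwise stabilizer of $A$, and let $\acl(A)$ be the union of the finite orbits of $G_A$. We say that $G$ is {\bf locally finite} if $\acl(A)$ is always finite. A {\bf closed set} is a finite set $A$ with $\acl(A)=A$. The closed sets of a locally finite group form a lattice $\Lat(G)$. Our first result is the following; a more precise form is given in Theorem \ref{T: local}.

\begin{theorem}\label{T: lattice}
Let $\mathcal{K}$ and $\mathcal{L}$ be classes for locally finite permutation groups $G$ and $H$. If $\Mod(\widehat{\mathcal{K}})$ $*$-reduces to $\Mod(\widehat{\mathcal{L}})$, or if $X_G$ and $X_H$ are orbit equivalent, then the lattices $\Lat(G)$ and $\Lat(H)$ are isomorphic.
\end{theorem}

Recall that $G$ is {\bf oligomorphic} if it has finitely many orbits on $M^n$ for every $n$. Such groups are locally finite. In Section \ref{S: ages} we associate to each transitive oligomorphic group its \emph{ordered age}. When every finite set is closed, this is the sequence of the sets of orbits of injective $n$-tuples, together with the maps which delete coordinates. The action which permutes the coordinates is forgotten. For example, graphs and tournaments give the same ordered age, since an edge between $i<j$ can be read as an arrow from $i$ to $j$. Our main result says that this information, and nothing else, is remembered by the orbits.

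\begin{theorem}\label{T: main}
Let $\mathcal{K}$ and $\mathcal{L}$ be classes for transitive oligomorphic permutation groups $G$ and $H$. The following are equivalent:
\begin{enumerate}
\item there is a $*$-reduction from $\Mod(\widehat{\mathcal{K}})$ to $\Mod(\widehat{\mathcal{L}})$;
\item the Bernoulli shifts $X_G$ and $X_H$ are orbit equivalent;
\item their orbit full groups are isomorphic as abstract groups;
\item the ordered ages of $G$ and $H$ are isomorphic.
\end{enumerate}
\end{theorem}

Thus measure and category, which are so far apart for countable groups, give the same classification here. Amenability plays no role: the amenable groups $S_\infty$ and $\mathrm{Aut}(\mathbb{Q},<)$ have inequivalent shifts. For groups without algebraicity, the number of orbits of injective $n$-tuples is a numerical invariant in the spirit of cost. For a natural family of groups these numbers form a complete invariant (Corollary \ref{C: branching}).

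Several ingredients come from earlier work. In the case of category, the supports used in Section \ref{S: closed} are those of the basic Cohen model. They were applied to Borel reducibility by Shani \cite{Shani} and extended to locally finite groups in \cite{PS}. The idea of inverting a $*$-reduction by uniformization is from \cite{KP}. Recoding relations by means of a linear order is familiar from the theory of combinatorial limits \cite{CR}, and our use of Ramsey's theorem resembles the construction of canonical functions in \cite{BP}. The coupling in Lemma \ref{L: coupling} is in the spirit of Tsirelson's couplings of random dense countable sets \cite{Ts}.

\section{$*$-reductions and closed sets}\label{S: closed}

Throughout this section, $G\leq\mathrm{Sym}(M)$ and $H\leq\mathrm{Sym}(N)$ are locally finite. We write $x\sim x'$ when $x$ and $x'$ lie in the same orbit. We work either with category or with measure. Accordingly, {\bf negligible} means meager or null, ``almost every'' refers to the complement of a negligible set, and ``Fubini'' stands for the Kuratowski--Ulam theorem or for Fubini's theorem. Since $X_G$ is comeager and conull in $I^M$, we may pass freely between the two.

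We will repeatedly use Neumann's lemma \cite[Lemma 2.3]{Neumann} in the following form: if $A$ is closed and $B,C$ are finite, then there is $k\in G_A$ with $kB\cap C\subseteq A$.

Let $A$ and $J$ be disjoint countable sets and let $s\colon I^A\times I^J\to I$ be Borel. We call $t\in I$ an {\bf atom of $s$ over $u\in I^A$} if $\{z\mid s(u,z)=t\}$ is not negligible. This relation between $u$ and $t$ is Borel \cite[16.1, 17.25]{Kechris}, and there are only countably many atoms over each $u$. By the Lusin--Novikov theorem there are countably many Borel functions $I^A\to I$ whose values at each $u$ include all atoms over $u$. We call them {\bf atom functions} of $s$.

\begin{lemma}\label{L: supports}
\begin{enumerate}
\item Let $A$ be closed, and let $s$ be a Borel map from $X_G$ to a standard Borel space. Suppose that for each $k\in G_A$ we have $s(kx)=s(x)$ for almost every $x$. Then $s(x)$ agrees almost everywhere with a Borel function of $x\res A$.
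\item Let $s_0,s_1,\ldots\colon X_G\to I$ be Borel. Suppose that for each $g\in G$ we have $\{s_j(gx)\mid j\in\omega\}=\{s_j(x)\mid j\in\omega\}$ for almost every $x$. Then for each $j$ and almost every $x$ there is a finite $A$ so that $s_j(x)$ is an atom of $s_j$ over $x\res A$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1) we may assume that $s$ takes values in $I$. In (2) we fix $j$ and write $s=s_j$. We begin with measure. For a closed set $A$, let $z,z'$ be random points with law $\mu$ which agree on $A$ and are otherwise independent.

\begin{claim}
Let $t_0,\dots,t_m\colon X_G\to I$ be Borel. Suppose that for each $k\in G_A$ we have $s(kz)\in\{t_i(z)\mid i\leq m\}$ with probability at least $c$. Then $s(z')\in\{t_i(z)\mid i\leq m\}$ with probability at least $c$.
\end{claim}
\begin{proof}[Proof of Claim]
By Neumann's lemma there are $k_n\in G_A$ so that, for each finite $B$, eventually $k_n^{-1}B\cap B\subseteq A$. If $s$ and the $t_i$ depend on finitely many coordinates, then $(s(k_nz),t_0(z),\dots,t_m(z))$ eventually has the same law as $(s(z'),t_0(z),\dots,t_m(z))$. Approximating in measure by such functions, we get convergence in law in general. The claim follows, since the event in question is a closed subset of $I^{m+2}$.
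\end{proof}

With $m=0$, $t_0=s$ and $c=1$ we get $s(z')=s(z)$ almost surely, which proves (1). For (2), fix $\varepsilon>0$ and set
\[C_m=\big\{g\in G\mid \mu\{x\mid s(gx)\in\{s_0(x),\dots,s_m(x)\}\}\geq1-\varepsilon\big\}.\]
These sets cover $G$. They are closed, because $g\mapsto s\circ g$ is continuous for convergence in measure. By the Baire category theorem, some $C_m$ contains a coset $G_Ag_0$ with $A$ closed. Apply the claim with $t_i(z)=s_i(g_0^{-1}z)$. Given $z$, the set $\{t_i(z)\mid i\leq m\}$ is a fixed finite set, while $z'$ is a random extension of $z\res A$. Hence $s(z')$ is an atom over $z'\res A$ with probability at least $1-\varepsilon$. This proves (2).

We turn to category.

\begin{claim}
Let $A$ be closed, let $W$ be an open set which depends only on the coordinates in $A$, and let $t$ be Borel. If $s(kz)=t(z)$ for almost every $(k,z)\in G_A\times W$, then for almost every $z\in W$ the map $s$ is constant on a comeager subset of the fiber $\{z'\mid z'\res A=z\res A\}$.
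\end{claim}
\begin{proof}[Proof of Claim]
Let $C$ be a dense $G_\delta$ set on which $s$ is continuous. By Neumann's lemma, $G_Az$ is dense in the fiber of $z$ for almost every $z$. By Fubini, for almost every $z\in W$ the set $C$ is comeager in this fiber, and for almost every $k\in G_A$ we have $kz\in C$ and $s(kz)=t(z)$. These points $kz$ are dense in the fiber. So $s$ is equal to $t(z)$ on the intersection of $C$ with the fiber.
\end{proof}

With $W=X_G$ and $t=s$ we get (1). For (2), let $W_0$ be any nonempty open set. By Fubini, the Borel sets $\{(g,x)\mid s(gx)=s_i(x)\}$, for $i\in\omega$, cover almost all of $G\times X_G$. So one of them is comeager in a nonempty basic open set $G_Ag_0\times W_1$ with $g_0W_1\subseteq W_0$. Enlarging $A$, we may assume that it is closed and that $W=g_0W_1$ depends only on the coordinates in $A$. The claim, with $t(z)=s_i(g_0^{-1}z)$, shows that $s(z)$ is an atom over $z\res A$ for almost every $z\in W$. Since $W_0$ was arbitrary, (2) follows.
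\end{proof}

The empty set is closed. So Lemma \ref{L: supports}(1) includes the fact that $X_G$ is {\bf ergodic}: an invariant set which is measurable, or has the Baire property, is negligible or has negligible complement.

The next definition isolates what $*$-reductions and orbit equivalences have in common. Notice that it is symmetric in $G$ and $H$.

\begin{definition}
A {\bf correspondence} between $X_G$ and $X_H$ is a pair of Borel maps $f\colon X_G\to X_H$ and $f'\colon X_H\to X_G$ with the following properties.
\begin{enumerate}[(C1)]
\item For each $g\in G$ we have $f(gx)\sim f(x)$ for almost every $x$, and similarly for $H$ and $f'$.
\item For every $(G\times H)$-invariant Borel set $P\subseteq X_G\times X_H$, we have $(x,f(x))\in P$ for almost every $x$ if and only if $(f'(y),y)\in P$ for almost every $y$.
\end{enumerate}
\end{definition}

Let $\mathcal{K}$ be a class for $G$, with generic model $M$ on the domain $\omega$. For each copy $M'$ of $M$, choose in a Borel way an isomorphism $g_{M'}\colon M'\to M$, and set
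\[e_G(M',x)=g_{M'}x.\]
This is a Borel reduction from an invariant comeager subset of $\Mod(\widehat{\mathcal{K}})$ to $X_G$. It is category preserving, by Fubini. Also by Fubini, if $S\subseteq\Mod(\widehat{\mathcal{K}})$ is invariant and meager, then $\{x\mid (M',x)\in S\}$ is meager for some copy $M'$ of $M$, and hence for all of them.

\begin{proposition}\label{P: correspondence}
Let $\mathcal{K}$ and $\mathcal{L}$ be classes for $G$ and $H$.
\begin{enumerate}
\item If $\Mod(\widehat{\mathcal{K}})$ $*$-reduces to $\Mod(\widehat{\mathcal{L}})$, then there is a correspondence between $X_G$ and $X_H$ for category.
\item If the orbit full groups of $X_G$ and $X_H$ are isomorphic, in particular if the shifts are orbit equivalent, then there is a correspondence for measure.
\end{enumerate}
\end{proposition}
\begin{proof}
For (1), let $\rho$ be a $*$-reduction. Then $e_H\circ\rho$ is defined and continuous on a dense $G_\delta$ set. By Fubini, after replacing $M$ with a copy, $f(x)=e_H(\rho(M,x))$ is a continuous reduction on a dense $G_\delta$ set $X_0\subseteq X_G$. By the remarks above, $f^{-1}(S)$ is meager whenever $S\subseteq X_H$ is invariant and meager.

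The set $Y_0=H\cdot f(X_0)$ is analytic, invariant and non-meager, so it is comeager. By the Jankov--von Neumann theorem \cite[18.1]{Kechris} there is a Baire measurable $f'\colon Y_0\to X_0$ with $f(f'(y))\sim y$. Since $f$ is a reduction, so is $f'$, and $f'(f(x))\sim x$ for all $x\in X_0$. This gives (C1). For $P$ as in (C2), the set $S=\{y\in Y_0\mid (f'(y),y)\in P\}$ is invariant and has the Baire property. Moreover,
\[f^{-1}(S)=\{x\in X_0\mid (x,f(x))\in P\}.\]
Either $S$ or $Y_0\setminus S$ is meager, and then so is its preimage. This gives (C2). Changing $f$ and $f'$ on meager sets, we can make them total and Borel.

For (2), we use Dye's reconstruction theorem \cite[Theorem 2]{Dye}; see also \cite{CLM}. It states that every isomorphism between two ergodic full groups on standard probability spaces is conjugation by a measure preserving isomorphism $f$ of the spaces. Our full groups contain $G$ and $H$, respectively. Hence they are ergodic, and the pair $(f,f^{-1})$ satisfies (C1). Property (C2) is clear.
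\end{proof}

Consider the injections $u\colon A\to I$ whose domain is a closed set. Let $\mathcal{T}_G$ be the set of their $G$-orbits, and write $\tp(u)$ for the orbit of $u$. This is a standard Borel space, being a countable disjoint union of quotients by finite groups. We can now state the precise form of Theorem \ref{T: lattice}.

\begin{theorem}\label{T: local}
Let $(f,f')$ be a correspondence between $X_G$ and $X_H$. There are Borel maps $F\colon\mathcal{T}_G\to\mathcal{T}_H$ and $F'\colon\mathcal{T}_H\to\mathcal{T}_G$ with the following property. For almost every $x$ there is a lattice isomorphism $\theta\colon\Lat(G)\to\Lat(H)$ so that, for every closed set $A$,
\[F(\tp(x\res A))=\tp(f(x)\res\theta A)\quad\text{and}\quad F'(\tp(f(x)\res\theta A))=\tp(x\res A).\]
\end{theorem}

\begin{proof}
By (C1), Lemma \ref{L: supports}(2) applies to the coordinates of $f$ and to those of $f'$. So there is a countable family $\Phi$ of Borel functions $I^n\to I$, for $n\geq0$, with the following property. For almost every $x$, each label of $f(x)$ is the value of a function from $\Phi$ at some labels of $x$, and similarly for $f'$. Enlarge $\Phi$ so that it contains the projections, is closed under composition, and contains atom functions for each of its members and each splitting of the variables. Let $\cl(S)$ be the closure of $S\subseteq I$ under $\Phi$. Call $x\in X_G$ {\bf free} if
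\begin{enumerate}[(a)]
\item $x(a)\notin\cl(x[M\setminus\{a\}])$ for all $a\in M$;
\item $\cl(x[A])\cap\cl(x[B])=\cl(x[A\cap B])$ for all finite $A,B\subseteq M$.
\end{enumerate}
Almost every $x$ is free. For (a) this is immediate from Fubini. For (b), let $\varphi,\psi\in\Phi$, and let $u,v,w$ be the restrictions of $x$ to $A\cap B$, $A\setminus B$ and $B\setminus A$. For fixed $u$ and $w$, either $\psi(u,w)$ is an atom of $\varphi$ over $u$, and so lies in $\cl(x[A\cap B])$, or the set of $v$ with $\varphi(u,v)=\psi(u,w)$ is negligible. Now apply Fubini. We define freeness in $X_H$ in the same way.

Call a pair $(x,y)$ {\bf good} if $x$ and $y$ are free and $\cl(x[M])=\cl(y[N])$. All the conditions involved are Borel and invariant. Applying (C2) to each of them, we see that $(x,f(x))$ and $(f'(y),y)$ are good for almost every $x$ and $y$.

Let $(x,y)$ be good. By (b), for each $a\in M$ there is a least finite set $\supp(a)\subseteq N$ with $x(a)\in\cl(y[\supp(a)])$. For $A\in\Lat(G)$ set
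\[\theta A=\acl\Big(\bigcup_{a\in A}\supp(a)\Big).\]
Define $\theta'\colon\Lat(H)\to\Lat(G)$ symmetrically. Both maps are monotone. They depend on $(x,y)$ in a Borel and equivariant way: the map associated to $(gx,hy)$ sends $gA$ to $h\theta A$.

\begin{claim}
For almost every $x$, the maps $\theta,\theta'$ associated to $(x,f(x))$ are inverse to each other.
\end{claim}
\begin{proof}[Proof of Claim]
Fix a closed set $A$ and write $y=f(x)$. We have
\[x[A]\subseteq\cl(y[\theta A])\subseteq\cl(x[\theta'\theta A]),\]
so $A\subseteq\theta'\theta A$ by (a). Let $s(x)$ be the finite set of labels $x[\theta'\theta A]$. By (C1) and equivariance, for each $k\in G_A$ we have $s(kx)=s(x)$ almost everywhere. By Lemma \ref{L: supports}(1), $s(x)$ is almost everywhere a Borel function of $x\res A$. So for each $b\notin A$, Fubini gives $x(b)\notin s(x)$ for almost every $x$. Hence $\theta'\theta A=A$.

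Symmetrically, $\theta\theta'$ is the identity for almost every pair $(f'(y),y)$. This is an invariant Borel property, so by (C2) it holds for almost every pair $(x,f(x))$.
\end{proof}

Thus $\theta$ is an order isomorphism, and hence a lattice isomorphism. For each closed set $A$, Lemma \ref{L: supports}(1) also applies to the map $x\mapsto\tp(f(x)\res\theta A)$. So this map agrees almost everywhere with a Borel function $F_A(x\res A)$. For each $g\in G$, equivariance gives $F_{gA}((gx)\res gA)=F_A(x\res A)$ almost everywhere. There are only countably many restrictions of elements of $G$ to closed sets. Therefore, outside a negligible set, $F_A(x\res A)$ depends only on $\tp(x\res A)$, and this defines $F$. We obtain $F'$ from $f'$ in the same way, and (C2) transfers its defining equation to almost every pair $(x,f(x))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T: lattice}]
Combine Proposition \ref{P: correspondence} with Theorem \ref{T: local}.
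\end{proof}

\begin{example}
Let $n\geq2$, and let $G_n$ be the automorphism group of the generic model of the class $\mathcal{B}_n$ from \cite{BKL,KP}. By disjoint amalgamation, its closed sets are the finite substructures. This model has substructure-independent sets of size $n$, but none of size $n+1$. So $n$ is the largest size of a family in $\Lat(G_n)$ in which no member lies below the join of the others. Theorem \ref{T: lattice} therefore recovers the $*$-incomparability of these classes, proved in \cite{KP}. It also shows that the shifts $X_{G_n}$ are pairwise not orbit equivalent.
\end{example}

\section{Ordered ages}\label{S: ages}

Let $G\leq\mathrm{Sym}(M)$ be transitive and oligomorphic. The sets $\acl(\{a\})$ all have the same finite size $m$, so they partition $M$. We call them {\bf blocks}. They are the minimal nonempty closed sets, and every closed set is a union of blocks. If $G$ is primitive, then the blocks are singletons. Fix an enumeration of one block. The $m$-tuples in its $G$-orbit are called {\bf frames}. Every frame enumerates a block, and all blocks have the same number of frames.

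\begin{definition}
For $n\geq0$, let $K^G_n$ be the finite set of $G$-orbits of those $n$-tuples of frames whose blocks are distinct and have closed union. Let $p\in K_n^G$ and $u\subseteq\{0,\dots,n-1\}$. We say that $u$ is {\bf closed in $p$} if the blocks at the positions in $u$ have closed union. In this case $p\res u\in K^G_{|u|}$ is the orbit of the corresponding subtuple, listed in its original order.

The {\bf ordered age} of $G$ is the sequence $(K^G_n)_n$ with these restriction maps. An {\bf isomorphism} of ordered ages is a sequence of bijections $\tau\colon K^G_n\to K^H_n$ so that $u$ is closed in $p$ if and only if it is closed in $\tau(p)$, and in that case $\tau(p\res u)=\tau(p)\res u$.
\end{definition}

Notice that $K^G_0$ and $K^G_1$ are singletons. Another choice of the initial enumeration changes all frames by a fixed permutation of the coordinates, so it gives an isomorphic ordered age.

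The rest of this section is devoted to Theorem \ref{T: main}. Before starting on the proof, we record some consequences. Call $G$ and $H$ {\bf equivalent} if they satisfy the conditions of the theorem.

Suppose that $G$ has {\bf no algebraicity}, i.e., that every finite set is closed. Then $|K_n^G|$ is the number of orbits of injective $n$-tuples. This number is $1$ for $S_\infty$ and $n!$ for $\mathrm{Aut}(\mathbb{Q},<)$, so these two groups are not equivalent. An {\bf $n$-boundary} is a family of elements $p_u\in K^G_{|u|}$, for $u\subsetneq\{0,\dots,n-1\}$, which is coherent under restriction. We say that $G$ has {\bf branching sequence} $(q_n)_{n\geq2}$ if every $n$-boundary is the family of proper restrictions of exactly $q_n$ elements of $K_n^G$.

\begin{corollary}\label{C: branching}
Let $G$ and $H$ be transitive oligomorphic groups with no algebraicity which have branching sequences. Then $G$ and $H$ are equivalent if and only if their branching sequences are equal.
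\end{corollary}
\begin{proof}
An isomorphism of ordered ages preserves the branching sequence. Conversely, an isomorphism defined below level $n$ induces a bijection between the $n$-boundaries. If the numbers $q_n$ agree, we extend it to level $n$ by choosing a bijection over each boundary.
\end{proof}

The random graph and the random tournament both have branching sequence $(2,1,1,\dots)$. So their automorphism groups are equivalent, although only the first one contains involutions.

\begin{corollary}
There are continuum many pairwise $*$-incomparable isomorphism relations which are all Borel bireducible with $=^+$ and locally generically $\infty$-dimensional in the sense of \cite{KP}.
\end{corollary}
\begin{proof}
For $S\subseteq\{2,3,\dots\}$, let $\mathcal{K}_S$ be the class of sets equipped with one $k$-uniform hypergraph for each $k\in S$. Its generic model has a transitive oligomorphic automorphism group with no algebraicity. The branching sequence is $q_k=2$ for $k\in S$ and $q_k=1$ otherwise. So the spaces $\Mod(\widehat{\mathcal{K}_S})$ are pairwise $*$-incomparable. A labeled structure is determined by the countable set of its labeled vertices and edges, and the structures without edges give a copy of $=^+$. This gives the bireducibility. These classes have disjoint $n$-amalgamation for all $n$, so the statement about dimension follows from the final remark of \cite{KP}.
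\end{proof}

We now collect the lemmas needed for Theorem \ref{T: main}. It is convenient to change coordinates first. Given $x\in X_G$, call a frame $\bar b$ {\bf distinguished} if $x(\bar b)\in I^m$ is lexicographically least among the frames of its block. The possible labels of a distinguished frame form a nonempty open set $D\subseteq I^m$. Fix a homeomorphism between dense conull $G_\delta$ subsets of $D$ and $I$ which sends the normalized measure on $D$ to the uniform measure. To get one, write $D$ as a disjoint union of cylinders, map these linearly onto consecutive subintervals of $[0,1]$ of proportional lengths, and take binary expansions. The image of the labels of the distinguished frame is the {\bf value} of the block.

Up to invariant sets which are both meager and null, this identifies $X_G$, equivariantly and as a topological measure space, with the space of all ways of choosing a frame and a value for each block. The measure is the product of the uniform measures. We discard these invariant sets, and we assume that distinct blocks have distinct values.

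For $p\in K_n^G$ and an injective tuple $\bar r\in I^n$, let $\langle p,\bar r\rangle\in\mathcal{T}_G$ be the type of the labeled closed set whose blocks have values $r_0,\dots,r_{n-1}$ and whose distinguished frames, in this order, form a tuple in $p$. Each $\tp(x\res A)$ has this form for a unique $p$, once the values are put in some order. We use the same notation for a second transitive oligomorphic group $H\leq\mathrm{Sym}(N)$.

\begin{lemma}\label{L: Ramsey}
If there is a correspondence between $X_G$ and $X_H$, for category or for measure, then the ordered ages of $G$ and $H$ are isomorphic.
\end{lemma}
\begin{proof}
Let $F,F'$ be as in Theorem \ref{T: local}. A lattice isomorphism $\theta$ restricts to a bijection between the blocks, and a finite set of blocks has closed union if and only if its image does. Since $K_1^G$ and $K_1^H$ are singletons, the restriction of $F$ to single blocks is given almost everywhere by a Borel function $\varphi$ on values.

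Fix $p\in K_n^G$ and a tuple of frames in $p$. The set of all $x$ for which these frames are distinguished is a cylinder, on which the values of the $n$ blocks are free coordinates. So by Theorem \ref{T: local} and Fubini, the following hold for almost every $\bar r\in I^n$ and every $p\in K_n^G$.
\begin{enumerate}[(i)]
\item The tuple $\varphi(\bar r)=(\varphi(r_i))_{i<n}$ is injective, and $F\langle p,\bar r\rangle=\langle\tau_{\bar r}(p),\varphi(\bar r)\rangle$ for a unique $\tau_{\bar r}(p)\in K^H_n$.
\item A set $u$ is closed in $p$ if and only if it is closed in $\tau_{\bar r}(p)$, and in that case $\tau_{\bar r}(p)\res u=\tau_{\bar r\res u}(p\res u)$.
\item $F'(F\langle p,\bar r\rangle)=\langle p,\bar r\rangle$.
\end{enumerate}
By (iii), $\tau_{\bar r}$ is injective, so $|K_n^G|\leq|K_n^H|$. The reverse inequality holds by symmetry. Hence $\tau_{\bar r}$ is a bijection.

By Fubini, there is a sequence $(r_i)_{i\in\omega}$ all of whose finite subsequences satisfy (i)--(iii). For each $n$ there are only finitely many bijections $K_n^G\to K_n^H$. By Ramsey's theorem there are infinite sets $S_0\supseteq S_1\supseteq\cdots$ so that $\tau_{\bar r}$ is the same map $\tau_n$ for all subsequences $\bar r$ of length $n$ with indices in $S_n$. Applying (ii) to such a subsequence, we see that $(\tau_n)_n$ is an isomorphism.
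\end{proof}

For the converse we recode a labeled structure along the order of its values. The difficulty is that the recoded structure has to be enumerated so that its labels are again independent.

\begin{lemma}\label{L: coupling}
Suppose that the ordered ages of $G$ and $H$ are isomorphic. Then there are a Polish space $\Omega$ with a Borel probability measure and continuous maps $\alpha\colon\Omega\to X_G$ and $\beta\colon\Omega\to X_H$, both measure preserving and category preserving, so that for all $w,w'\in\Omega$,
\[\alpha(w)\sim\alpha(w')\iff\beta(w)\sim\beta(w').\]
\end{lemma}
\begin{proof}
Let $\tau$ be an isomorphism. For $x\in X_G$, let $\Sigma(x)$ be the set of pairs $(p,\bar r)$, with $\bar r$ increasing, so that $\langle p,\bar r\rangle=\tp(x\res A)$ for some closed set $A$. Then $x\sim x'$ if and only if $\Sigma(x)=\Sigma(x')$. Indeed, if these sets are equal, then the bijection of $M$ which matches equal labels agrees on each closed set with an element of $G$, and $G$ is closed. So it is enough to arrange that
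\begin{equation}\label{E: types}
\Sigma(\beta(w))=\{(\tau(p),\bar r)\mid (p,\bar r)\in\Sigma(\alpha(w))\}.
\end{equation}

We describe a random back-and-forth process. At any moment, finitely many blocks of $M$ and of $N$ have been \emph{touched}, i.e., assigned a frame and a finite binary string. Some touched blocks of $M$ are \emph{matched} with touched blocks of $N$. There are two kinds of random moves:
\begin{itemize}
\item touch a new block, giving it a uniformly random frame and the empty string;
\item toss a fair coin, and append the result to the string of an unmatched block, or to both strings of a matched pair.
\end{itemize}
The process runs in rounds, and between rounds we maintain the following. The matched blocks have closed unions $A\subseteq M$ and $B\subseteq N$. Matched blocks have equal strings, and the strings of different pairs are incomparable. Finally, if we list the pairs in the lexicographic order of their strings, then the frames in $A$ form a tuple in some $p$, and the frames in $B$ form a tuple in $\tau(p)$.

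In an even round, let $A'$ be the least closed set which contains $A$ and the first unmatched block of $M$. Touch all untouched blocks of $A'$. Append bits to the blocks of $A'$, in turn, until their strings are pairwise incomparable. This ends almost surely. Let $p'$ be the orbit of the frames of $A'$ in lexicographic order, and let $u$ be the set of positions of the blocks of $A$. Then $\tau(p')\res u=\tau(p)$. So the tuple of frames of $B$ extends to a tuple in $\tau(p')$, in which it occupies the positions $u$. By Neumann's lemma we can choose an infinite sequence of such extensions whose new blocks are untouched and pairwise distinct.

Examine these extensions one by one. For each of them, touch its new blocks, and give each new block as many bits as the corresponding block of $A'$ has. Accept the extension if the assigned frames are the ones in the extension, and the strings are equal to the corresponding strings in $A'$. These trials are independent and have the same positive probability of success, so almost surely one succeeds. Match the blocks of the first accepted extension with those of $A'$. End the round by appending one more bit to every matched pair. Odd rounds are symmetric, with $\tau^{-1}$ in place of $\tau$.

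The runs of the process are the branches of a finitely branching tree, and every nonempty open set of runs has positive probability. The runs which complete all rounds form a conull $G_\delta$ set $\Omega$. Each $w\in\Omega$ assigns a frame and an infinite string to every block. This defines $\alpha(w)$ and $\beta(w)$, continuously in $w$. Every closed set is eventually contained in the matched part, and $\tau$ commutes with restriction, so (\ref{E: types}) holds.

Each move produces at most one frame or bit of $\alpha(w)$. It does so uniformly at random, at a place determined by the earlier moves, and all frames and bits are eventually produced. Hence, given any finite initial part of the run, the law of $\alpha(w)$ is $\mu$ conditioned on the frames and strings assigned so far. Formally, prescribe finitely many further frames and bits. The indicator that those produced so far are as prescribed, divided by the product of their individual probabilities, is a bounded martingale, and the assertion follows by passing to its limit.

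In particular, $\alpha$ is measure preserving, and the image of each nonempty open subset of $\Omega$ is somewhere dense. So preimages of closed nowhere dense sets are nowhere dense, and $\alpha$ is category preserving. The same holds for $\beta$. All of this remains true if we shrink $\Omega$ to a conull $G_\delta$ set so as to avoid the discarded parts of $X_G$ and $X_H$.
\end{proof}

To turn the coupling into a map, we need a source of extra randomness inside the orbits.

\begin{lemma}\label{L: absorb}
There is a Borel map $\xi\colon X_G\to X_G$ so that $\xi(x)\sim x$ almost everywhere, and so that the conditional measures of $\mu$ on the fibers of $\xi$ are almost all atomless.
\end{lemma}
\begin{proof}
Fix a countable dense subgroup $\Gamma\leq G$ and a complete compatible metric $d$ on $G$. We ignore null sets. Let $P\subseteq X_G$ be Borel, and let $V$ be a neighborhood of the identity. Then $P$ splits into two Borel halves, with a bijection from the first to the second which is piecewise given by elements of $V\cap\Gamma$. To see this, let $P'\subseteq P$ have positive measure. Since $G$ is not discrete, there is $\gamma\neq1$ in $V\cap\Gamma$ with $\mu(P'\cap\gamma^{-1}P')>0$. Since the action is free, some set $P''$ of positive measure is disjoint from $\gamma P''$ and satisfies $P''\cup\gamma P''\subseteq P'$. The splitting now follows by exhaustion.

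We define $2^k$-to-one maps $\xi_k(x)=g_k(x)x$, with $g_k\colon X_G\to\Gamma$ Borel, starting from $g_0=1$. Given $\xi_k$, partition its range according to the value of the finite set $\{g_k(x)\mid \xi_k(x)=z\}$. Split each piece as above, taking $V$ so small that $d(\gamma g,g)<2^{-k}$ for all $\gamma\in V$ and all $g$ in this finite set. Let $\xi_{k+1}$ be $\xi_k$ followed by the map which sends the first halves to the second halves and fixes the second halves.

The sequence $g_k(x)$ converges in $G$, so $\xi(x)=\lim_k\xi_k(x)$ lies in the orbit of $x$. The conditional measures over $\xi_k$ are uniform on sets of size $2^k$, and $\xi$ factors through $\xi_k$. So the conditional measures over $\xi$ are averages of these, and their atoms have mass at most $2^{-k}$ for every $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T: main}]
Clearly (2) implies (3). By Proposition \ref{P: correspondence} and Lemma \ref{L: Ramsey}, each of (1) and (3) implies (4). Assume now (4), and let $\Omega,\alpha,\beta$ be as in Lemma \ref{L: coupling}.

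For (2), we use Rokhlin's theorem \cite{Rohlin}: a factor map between standard probability spaces whose conditional measures are almost all atomless is isomorphic, over its range $Z$, to the projection $Z\times[0,1]\to Z$. It applies both to $\xi$ and to $\xi\circ\alpha$, since the conditional measures of the latter project onto those of the former. So there is a measure preserving isomorphism $i\colon X_G\to\Omega$ with $\xi\circ\alpha\circ i=\xi$, and hence with $\alpha(i(x))\sim x$ almost everywhere. Similarly, there is an isomorphism $j\colon X_H\to\Omega$ with $\beta(j(y))\sim y$ almost everywhere. On a conull set we then have
\[x\sim x'\iff\alpha(i(x))\sim\alpha(i(x'))\iff j^{-1}(i(x))\sim j^{-1}(i(x')).\]
So $j^{-1}\circ i$ is an orbit equivalence.

For (1), notice that $X_1=G\cdot\alpha(\Omega)$ is analytic, invariant and non-meager, hence comeager. Choose a Baire measurable $w\colon X_1\to\Omega$ with $\alpha(w(x))\sim x$. Then $f=\beta\circ w$ is a reduction. Let $S\subseteq X_H$ be invariant, Borel and meager. The set $f^{-1}(S)$ is invariant, and its $\alpha$-preimage is the meager set $\beta^{-1}(S)$. So $f^{-1}(S)$ is not comeager, and by ergodicity it is meager.

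Write $L=\Mod(\widehat{\mathcal{K}})$ and $L'=\Mod(\widehat{\mathcal{L}})$, and let $N$ be the generic model of $\mathcal{L}$. The map $T(z)=(N,f(e_G(z)))$ is a Baire measurable reduction from an invariant comeager subset of $L$ to $L'$. It pulls back \emph{invariant} meager Borel sets to meager sets. To deal with all meager sets, we translate $T(z)$ by a generic permutation.

Let $Q\cong(\mathbb{Z}/2)^\omega$ be the group of permutations of $\omega$ which preserve each pair $\{2i,2i+1\}$. Let $L_0\subseteq L$ consist of the labeled structures with $x(2i)<x(2i+1)$ for all $i$. The action gives a homeomorphism $Q\times L_0\to L$. Since $Q$ is homeomorphic to $Q\times Q$, we get a homeomorphism $z\mapsto(z',\kappa)$ from $L$ onto $L\times Q$ with $z'$ isomorphic to $z$. Both $Q$ and $S_\infty$ contain dense $G_\delta$ copies of the Baire space, so there is a Borel category preserving map $\kappa\mapsto g_\kappa$ from $Q$ to $S_\infty$. Set
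\[\rho(z)=g_\kappa\cdot T(z').\]
This is a Baire measurable reduction on the domain of $T$. If $S\subseteq L'$ is meager and Borel, then its Vaught transform
\[S^{\triangle}=\{v\in L'\mid \{g\mid gv\in S\}\text{ is non-meager}\}\]
is invariant, Borel and meager. So for almost every $z'$ we have $T(z')\notin S^\triangle$, and therefore $g_\kappa T(z')\notin S$ for almost every $\kappa$. By Fubini, $\rho^{-1}(S)$ is meager.

It remains to make $\rho$ total. The set $S_0\subseteq L'$ of labeled structures which use the label $000\ldots$ is invariant and meager, and it contains continuum many isomorphism classes. Remove the invariant meager set $\rho^{-1}(S_0)$ from the domain of $\rho$. Using the axiom of choice, send the classes outside the remaining domain injectively to classes in $S_0$. This changes $\rho$ only on a meager set, so the result is a $*$-reduction.
\end{proof}

\begin{remark}
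By K\"onig's lemma, two ordered ages are isomorphic as soon as all their finite truncations are. So the equivalence in Theorem \ref{T: main} is decided by a sequence of finite invariants.

The finiteness of the sets $K_n^G$ was used only at the end of the proof of Lemma \ref{L: Ramsey}. Thus for all transitive locally finite groups, an isomorphism of ordered ages implies (1)--(3), and each of (1)--(3) implies $|K_n^G|=|K_n^H|$ for all $n$. For locally finite groups which are intransitive or not oligomorphic, Theorem \ref{T: local} still describes every $*$-reduction and every orbit equivalence almost everywhere, up to orbits. We have not found a complete combinatorial invariant in that generality.
\end{remark}

\end{document}
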